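\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Teich}{\mathcal T_g}
\newcommand{\Mbar}{\overline{M}_g}

\begin{document}

\title[Lefschetz fibrations over $T^2$ with few singular fibers]
{On Lefschetz fibrations over the torus with at most two singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stipsicz and Yun state that a Lefschetz fibration over the torus has at least
three singular fibers. We give a short proof of this, without gauge theory, up
to one case that we cannot exclude: two irreducible singular fibers and
signature $2$. The original argument does not exclude this case either. It
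relies on a signature estimate which we show to be false.
\end{abstract}

\maketitle

\section{Introduction}

Lefschetz fibrations translate questions about the Euler characteristic $\chi$
and the signature $\sigma$ of symplectic $4$-manifolds into questions about
products of Dehn twists. Over the torus the translation is especially direct: a
fibration $X\to T^2$ with $k$ singular fibers expresses a commutator as a
product of $k$ right-handed Dehn twists, and
\[
c_2(X)=\chi(X)=k,\qquad c_1^2(X)=3\sigma(X)+2k .
\]
(Our Lefschetz fibrations are relatively minimal, have $k>0$, and have one node
in each singular fiber. We write $k=n+s$, where $n$ counts the nonseparating and
$s$ the separating vanishing cycles.)

Let $N(g,1)$ be the least possible $k$ in fiber genus $g$. Korkmaz and Ozbagci
\cite{KO} proved $N(g,1)\ge2$, and Hamada \cite{Ha} proved $N(g,1)\le4$ for
$g\ge5$. Baykur, Stipsicz and Szab\'o \cite{BSS} recently wrote down an explicit
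monodromy with $g=19$ and $k=3$. The main theorem of Stipsicz and Yun \cite{SY}
asserts that $N(g,1)\ge3$. They deduce it from the estimate
\begin{equation}\label{eq:SY}
-\tfrac23k\le\sigma(X)\le n-s-1
\end{equation}
of \cite[Proposition~2.3]{SY}. The left inequality is Li's theorem
$c_1^2(X)\ge0$ \cite{Li}, which rests on Taubes' work on Seiberg--Witten
invariants and pseudoholomorphic curves.

In this paper we obtain the left inequality from one application of Stokes'
theorem in Teichm\"uller space. This leads to the following result.

\begin{theorem}\label{thm:main}
Suppose that a Lefschetz fibration $X\to T^2$ of genus $g\ge1$ has fewer than
three singular fibers. Then $(n,s)=(2,0)$ and $\sigma(X)=2$, so that
$c_1^2(X)=10$ and $c_2(X)=2$.
\end{theorem}

\emph{This falls short of the full statement $N(g,1)\ge3$.} In \cite{SY} the
remaining case is excluded only by the term $-1$ in \eqref{eq:SY}. A surface
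constructed by Xiao \cite{X} shows that this term is wrong.

\begin{theorem}\label{thm:example}
There is a genus-$2$ Lefschetz fibration $X\to T^2$ with $(n,s)=(12,24)$ and
$\sigma(X)=-12=n-s$. In particular, the right inequality of \eqref{eq:SY} is
false.
\end{theorem}

Thus Theorem~\ref{thm:main} recovers as much of the bound $N(g,1)\ge3$ as the
valid steps of \cite{SY} establish for general $g$. For several classes of
fibrations it gives the whole bound.

\begin{corollary}\label{cor:main}
A Lefschetz fibration $X\to T^2$ has at least three singular fibers in each of
the following cases:
\begin{itemize}
\item[(1)] it has a reducible fiber;
\item[(2)] it is hyperelliptic (for instance, $g\le2$);
\item[(3)] $X$ is spin;
\item[(4)] $X$, with its orientation, is a complex surface.
\end{itemize}
\end{corollary}

\begin{remark}
We do not claim that $N(g,1)\ge3$ is false. A fibration as in
Theorem~\ref{thm:main} would violate the conjectured symplectic
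Bogomolov--Miyaoka--Yau inequality $c_1^2\le3c_2$. The strict inequality
$c_1^2<5c_2$ would be enough to rule it out.
\end{remark}

\section{A lower bound on the number of singular fibers}

Three known results will be used. (General facts about Lefschetz fibrations can
be found in \cite[Chapter~8]{GS}.) Let $g\ge2$, let $\Teich$ be Teichm\"uller
space, and let $\Mbar$ be the moduli space of stable curves. The hyperbolic
length of a curve $c$ is denoted by $\ell_c$. In Fenchel--Nielsen coordinates
$(\ell_j,\tau_j)$ we measure twists in units of length, so a full twist changes
$\tau_j$ by $\ell_j$.

\begin{theorem}[Wolpert \cite{W1,W2}]\label{thm:W}
The Weil--Petersson K\"ahler form, suitably scaled, equals
$\omega=\sum_j d\ell_j\wedge d\tau_j$ for every pants decomposition. With
$(\ell_j,2\pi\tau_j/\ell_j)$ as polar coordinates, it extends to a closed form
on $\Mbar$ representing the class $2\pi^2\kappa_1$. \qed
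\end{theorem}

\begin{theorem}[Thurston \cite{T}, Bonahon \cite{B}, S\"ozen--Bonahon \cite{SB}]
\label{thm:T}
The shear coordinates of a maximal geodesic lamination identify $\Teich$
diffeomorphically with an open convex cone in a vector space. In these
coordinates
\begin{itemize}
\item[(a)] $\omega$ has constant coefficients;
\item[(b)] $\ell_c(rx)\le r\,\ell_c(x)$ for all $x\in\Teich$, all $r\ge1$ and
every closed curve $c$. \qed
\end{itemize}
\end{theorem}

Part (a) is the theorem of \cite{SB}. Part (b) holds because Thurston's stretch
map from $x$ to $rx$ is $r$-Lipschitz \cite[Section~4]{T}.

\begin{theorem}[Smith \cite{Sm}]\label{thm:S}
Let $Y\to S^2$ be a genus-$g$ Lefschetz fibration with $N$ singular fibers, and
let $u\colon S^2\to\Mbar$ be the map given by a choice of hyperbolic structures
on its fibers. Then $\langle\kappa_1,u_*[S^2]\rangle=3\sigma(Y)+2N$. \qed
\end{theorem}

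This is Smith's signature formula $\sigma=4\lambda-\delta$, rewritten using
Mumford's relation $\kappa_1=12\lambda-\delta$.

The statement of the next proposition is known. Stipsicz \cite{St} proved a
stronger one by Seiberg--Witten theory, and the positivity of the symplectic area
of $u$ is already considered in \cite{Sm}. We have not found the proof below in
the literature.

\begin{proposition}\label{prop:sphere}
A Lefschetz fibration $Y\to S^2$ of genus $g\ge2$ with $N$ singular fibers
satisfies $3\sigma(Y)+2N\ge0$.
\end{proposition}

\begin{proof}
Let $v(x)=x$ be the radial vector field of the cone in Theorem~\ref{thm:T}, and
put $\alpha=\frac12\,\omega(v,\cdot)$. By (a), $d\alpha=\omega$. Differentiating
(b) at $r=1$ gives $d\ell_c(v)\le\ell_c$. Hence the twist vector field
$\partial_\tau$ of any essential simple closed curve $c$ satisfies
\[
\alpha(\partial_\tau)=\tfrac12\,\omega(v,\partial_\tau)
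=\tfrac12\,d\ell_c(v)\le\tfrac12\,\ell_c .
\]
Let $\gamma$ be a full positive twist path about a curve of length $L$. Along
$\gamma$ this length is constant and $\tau$ increases by $L$, so
\begin{equation}\label{eq:twist}
\int_\gamma\alpha\le\tfrac12L^2 .
\end{equation}

Choose closed disks $D_1,\dots,D_N\subset S^2$ centered at the critical values,
disjoint except for one common boundary point $b$. Their complement is the
interior of an $N$-gon $D_0$. Fix a hyperbolic structure on the fiber over $b$,
and let $L_i$ be the length in it of the vanishing cycle $c_i$ of $D_i$.

Identify $(D_i,b)$ with the unit disk and the point $1$, and complete $c_i$ to a
pants decomposition. Over $re^{\sqrt{-1}\theta}\in D_i$, give $c_i$ the length
$\ell=rL_i$, increase its twist angle $2\pi\tau/\ell$ by $\theta$, and keep the
other Fenchel--Nielsen coordinates fixed. This family has one node, with
vanishing cycle $c_i$. Since $\omega$ is a K\"ahler form, $d\ell\wedge d\theta$
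gives the complex coorientation of the boundary divisor of $\Mbar$. So the
monodromy is the right-handed twist about $c_i$, as required. This defines $u$ on
$D_i$, and
\[
\int_{D_i}u^*\omega=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^{L_i}\ell\,d\ell\,d\theta
=\tfrac12L_i^2 .
\]

The fibration is trivial over the polygon $D_0$, so $u|_{\partial D_0}$ lifts to
a loop in $\Teich$. We define $u$ on $D_0$ by filling this loop in the
contractible space $\Teich$. The loop consists of full positive twist paths
$\gamma_1,\dots,\gamma_N$ about curves of lengths $L_1,\dots,L_N$. Each is
traversed backwards, because $\partial D_0=-\sum_i\partial D_i$. By
Theorems~\ref{thm:W} and~\ref{thm:S}, Stokes' theorem and \eqref{eq:twist},
\[
2\pi^2\bigl(3\sigma(Y)+2N\bigr)=\int_{S^2}u^*\omega
=\sum_{i=1}^N\Bigl(\tfrac12L_i^2-\int_{\gamma_i}\alpha\Bigr)\ge0 . \qedhere
\]
\end{proof}

We can now prove the correct form of \eqref{eq:SY}. The upper bound goes back to
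Ozbagci \cite{O}, and the covering argument for it is taken from \cite{SY}.

\begin{proposition}\label{prop:torus}
A Lefschetz fibration $X\to T^2$ of genus $g\ge2$ satisfies
\[
-\tfrac23k\le\sigma(X)\le n-s .
\]
\end{proposition}

\begin{proof}
Let $X_m$ be the pullback of $X$ under multiplication by $m$ on $T^2$. It has
$m^2k$ singular fibers and signature $m^2\sigma(X)$.

Each of its $m^2s$ reducible fibers contains a surface of square $-1$, so
$b_2^-(X_m)\ge m^2s$. Also $b_1(X_m)\le2g+2$, so $b_2(X_m)\le m^2k+4g+2$. Thus
\[
m^2\sigma(X)=b_2(X_m)-2b_2^-(X_m)\le m^2(n-s)+4g+2 ,
\]
and the upper bound follows as $m\to\infty$.

For the lower bound, let $A$ and $B$ be the monodromies of $X$ along two simple
loops which cross once and avoid the critical values. The base of $X_m$ is the
union of a disk containing all critical values and a one-holed torus with
monodromies $A^m$ and $B^m$.

Every mapping class of a closed surface is a product of right-handed
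nonseparating Dehn twists. Fix such products for $A^{\pm1}$ and $B^{\pm1}$. They
express $[A^m,B^m]^{\pm1}$ as a product of $O(m)$ right-handed twists. We may
therefore replace the surface bundle over the one-holed torus by a Lefschetz
fibration over a disk with $O(m)$ singular fibers.

The result is a Lefschetz fibration $Y_m\to S^2$ with $m^2k+O(m)$ singular fibers.
Both the removed and the inserted piece have $b_2=O(m)$, so Novikov additivity
gives $\sigma(Y_m)=m^2\sigma(X)+O(m)$. By Proposition~\ref{prop:sphere},
\[
m^2\bigl(3\sigma(X)+2k\bigr)+O(m)\ge0 ,
\]
and we again let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $g=1$, all right-handed twists map to the same generator of the abelianization
$\Z/12$ of $SL(2,\Z)$, so $12\mid k$. Let $g\ge2$. As in \cite{KO,SY}, we use
that $X$ is almost complex, so that $4\mid\sigma(X)+k$. By
Proposition~\ref{prop:torus},
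\[
0<\tfrac13k\le\sigma(X)+k\le2n .
\]
Hence $4\le\sigma(X)+k\le2n$. If $k\le2$, this forces $n=k=2$ and $\sigma(X)=2$.
\end{proof}

\section{Sharpness of the upper bound on the signature}

The example is the case $d=6$ of Xiao's family of genus-$2$ curves with a
degree-$d$ map to a fixed elliptic curve \cite[Section~3]{X}; see also \cite{K}.
We recall the construction and compute its invariants. It involves the unimodular
symplectic lattice
\begin{equation}\label{eq:H}
\begin{gathered}
H=\{(p,q)\in\Z^2\oplus\Z^2 : p\equiv q \bmod 6\},\\
\langle(p,q),(p',q')\rangle=\tfrac16\bigl(\det(p,p')-\det(q,q')\bigr).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The compact modular curve $C$ of full level $6$ has genus one and $12$ cusps. The
universal elliptic curve $\{E_z\}$ has a fiber of type $I_6$ over each cusp, so
its Hodge bundle has degree $72/12=6$.

Fix an elliptic curve $E$. The level structure provides isomorphisms
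$E_z[6]\to E[6]$ that invert the Weil pairing. The quotient $J_z$ of $E_z\times E$
by the graph is a principally polarized abelian surface, with first homology
\eqref{eq:H}. For general $z$, the only elliptic subgroups of $J_z$ are $E_z$ and
$E$, and the polarization has degree $6$ on both. Hence $J_z$ is not a polarized
product, so it is the Jacobian of a genus-$2$ curve. Let $X\to C$ be the
relatively minimal model of this family of curves. It is semistable, because the
family of Jacobians is. Its Hodge bundle has degree $\lambda=6$, because this
degree is invariant under isogeny.

Away from the cusps $J_z$ is compact, so all nodes there are separating. At a cusp
the monodromy fixes $q$ and sends $p$ to $p\pm6\det(e,p)e$, with $e\in\Z^2$
primitive. On $H$ this is the transvection $x\mapsto x\pm\langle a,x\rangle a$,
where $a=(6e,0)$ is primitive in $H$. By the Picard--Lefschetz formula, the fiber
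over a cusp has exactly one nonseparating node. Thus $n=12$.

The standard relations for semistable genus-$2$ fibrations,
\[
10\lambda=n+2s,\qquad \sigma(X)=4\lambda-n-s ,
\]
now give $s=24$ and $\sigma(X)=-12$. (Hence $c_1^2(X)/\lambda=6$, in agreement
with Xiao's slope $7-6/d$.) If necessary, a small smooth perturbation of the map
puts the nodes into distinct fibers.
\end{proof}

\begin{remark}
The faulty step in the proof of \cite[Proposition~2.3]{SY} is the claim that a
minimal homological relation $\sum n_ib_i=0$ among vanishing cycles gives a closed
surface of square $-\sum n_i^2$. The square has the further term
$\pm\sum_{i<j}n_in_j\langle b_i,b_j\rangle$. To see directly that the claim fails,
take the elliptic $K3$ surface with monodromy $(t_at_b)^{12}$. One Hurwitz move
produces consecutive vanishing cycles in the classes $a$, $a\pm b$, $b$. The claim
would then give a class of square $-3$ in an even lattice.

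The proof of $N(2,1)=7$ in \cite{SY} is also affected, since the case
$(n,s)=(2,4)$ excluded there has $\sigma=n-s$. The upper bound $N(g,1)\le5$ for
$g\ge3$ does not depend on \eqref{eq:SY}.
\end{remark}

\begin{remark}
The case left open by Theorem~\ref{thm:main} does occur on the level of symplectic
matrices. Put
\[
P=\begin{pmatrix}1&1\\1&2\end{pmatrix},\qquad
Q=\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\qquad
U=\begin{pmatrix}1&0\\6&1\end{pmatrix}.
\]
Then $PQP^{-1}Q^{-1}=-U$ and $P^2\equiv Q^2\bmod6$. So $(P^2,Q^2)$ and $(Q,Q)$ are
automorphisms of $H$, with commutator $(PUP^{-1},1)\,(U,1)$. This is a product of
two transvections along primitive vectors, both right-handed for a suitable
orientation of the base.

Over $\mathbb R$, the resulting local system on the twice-punctured torus has two
summands. The second extends over $T^2$ and has signature $0$. The first comes from
an elliptic fibration with two $I_6$ fibers, which has signature $-8$. Removing
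neighborhoods of these fibers, each of signature $-5$, leaves signature $2$. Adding
trivial summands gives such a relation in $Sp(2g,\Z)$ for every $g\ge2$. Therefore
no signature estimate valid for all relations in $Sp(2g,\Z)$ can complete the proof
of $N(g,1)\ge3$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose that $k\le2$. By Theorem~\ref{thm:main}, $(n,s)=(2,0)$ and $\sigma(X)=2$,
which settles (1). The abelianization of the hyperelliptic mapping class group is
cyclic of order $4g+2$ or $8g+4$, generated by the common class of the
nonseparating twists \cite{BH}. A product of two such twists is thus not a
commutator in that group, which settles (2). Case (3) follows from Rokhlin's
theorem. Finally, a compact complex surface with $c_1^2=10$ is of general type, so
the Bogomolov--Miyaoka--Yau inequality gives $c_2\ge4$. This settles (4).
\end{proof}

\end{document}
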